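# Park's additive regulator from the residue theorem on a curve

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof that Park's regulator on additive 1-cycles vanishes on boundaries. We apply the residue theorem on a curve to one explicit form, and use neither resolution of singularities nor higher-dimensional residues. The printed theorem needs two corrections. Park gives the modulus condition in two forms and treats them as equivalent; the theorem is true for the second form and false for the first. For odd $n$, a sign must also be changed. We prove the corrected theorem for all moduli, all degrees and all fields of characteristic zero, and give examples showing that both corrections are needed.

## 1. Statement and previous work

Let $k$ be a field of characteristic $0$, and let $m,n\ge2$. Write $\Omega^q_L$ for absolute Kähler differentials. Let $\Diamond_r=\mathbb A^1\times(\mathbb P^1\setminus\{1\})^r$, with coordinates $(x,t_1,\dots,t_r)$. Its faces are given by equations $t_i=0$ or $t_i=\infty$, and the boundary map is $\partial=\sum_i(-1)^i(\partial_i^0-\partial_i^\infty)$. Put
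$$
y_j=1-t_j,\qquad \theta_j=(-1)^{j-1}\,d\log t_1\wedge\dots\wedge\widehat{d\log t_j}\wedge\dots\wedge d\log t_r .
$$

Let $V\subset\Diamond_r$ be a closed subvariety not contained in $\{x=0\}$, and let $\widehat V$ be its closure in $\mathbb A^1\times(\mathbb P^1)^r$. If $v$ is a discrete valuation of $k(V)$ with $v(x)>0$, call an index $l$ **good** for $v$ when $v(y_l)\ge m\,v(x)$. Park's two forms of the modulus condition are as follows.

- **(M)** [P1, Def. 2.2]: every component of $\{x=0\}$ on the normalization of $\widehat V$ has a good index.
- **(M\*)** [P1, Def. 2.4(3)]: the same holds on every normal variety proper and birational over $\widehat V$.

In both forms the index may depend on the component. Park asserts that (M) implies (M\*), and his proof uses (M\*). The two conditions agree for curves, but not for surfaces.

As in [P1], $V$ is **admissible** if it meets all faces properly, satisfies (M), and the components of its faces are admissible. The group $\mathcal Z_1(\Diamond_n;m)$ is the free abelian group on admissible curves, modulo degenerate ones. For an admissible curve $C\subset\Diamond_n$ and an integer $w$ with $m<w<2m$, put
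$$
R_w(C)=\sum_{p}\operatorname{res}_p\bigl(x^{-w}\,y_{l(p)}\,\theta_{l(p)}\bigr)\ \in\ \Omega_k^{n-2}.
$$
Here $p$ runs over the zeros of $x$ on the normalization of $\widehat C$, and $l(p)$ is any good index at $p$.

Park's regulator $R_{2,m}$ is $R_{m+1}$, apart from one sign. He orders the factors of $\theta_l$ cyclically, which multiplies the local term by $(-1)^{(l-1)(n-l)}$. This factor is $1$ whenever $n$ is even.

**Theorem A.** *Let $m<w<2m$.*

1. *$R_w$ is a well-defined homomorphism $\mathcal Z_1(\Diamond_n;m)\to\Omega_k^{n-2}$.*
2. *$R_w(\partial W)=0$ for every admissible surface $W\subset\Diamond_{n+1}$ satisfying* (M\*).
3. *The map $(R_w)_{m<w<2m}$ sends the closed $1$-cycles onto $(\Omega_k^{n-2})^{m-1}$.*

So, with the modulus condition read as (M\*), each $R_w$ induces a surjection $ACH_1(k,n;m)\to\Omega_k^{n-2}$. The case $w=m+1$ is the corrected form of Park's main theorem [P1, Thm. 3.1]. The uncorrected statement is false:

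**Theorem B.** *Suppose $\Omega_k^{n-2}\neq0$, as is the case for $n=2$.*

1. *There is an admissible surface $S$ with $R_{m+1}(\partial S)\ne0$, under either sign convention. For $m=n=2$, the surface $S=\{(ab,\,1-a^2,\,1-b^3,\,a-2)\}$ has $R_3(\partial S)=-3/2$.*
2. *For odd $n$, the map with the printed signs is nonzero on the boundary of some admissible surface satisfying* (M\*).

### Previous work

Park's argument [P1] uses embedded resolution of singularities and Parshin–Lomadze residues along chains. It needs their two reciprocity laws, their transitivity and functoriality, and choices of coefficient fields. Park and Ünver [PU] use the same residue theory for a related reciprocity law. Nonvanishing on closed cycles was shown in [P2] for $m=n=2$ and extended by Krishna and Levine [KL].

Krishna and Park [KP] carried the regulator over to the *strong sup* condition, in which one index is good for all components of $\{x=0\}$ on the normalization. This is a special case of (M\*), because effective Cartier divisors pull back to effective ones.

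Ünver [U1] recovers the case $m=n=2$, under the strong sup condition, from his infinitesimal Chow dilogarithm. In [U2] he constructs invariants of codimension-two cycles for all $m<w<2m$, and I take this range of $w$ from his work. In [U1, §4] he also voices doubts about a definition based on (M), and discusses a surface that satisfies (M) but not the strong sup condition. I have not found Theorem B stated in the literature, but I claim no priority over that discussion.

### What is new

The main contribution is the proof of Theorem A(2). The difficulty is that the good index varies, so that Park's formula involves several different forms. We replace them all by one weighted average,
$$
\frac{c_1\theta_1+\dots+c_{n+1}\theta_{n+1}}{c_1/y_1+\dots+c_{n+1}/y_{n+1}},
$$
which selects a good index automatically. We then view $W$ as a curve over $k(x)$ and sum the residues.

The inputs are the residue theorem and the trace formula for curves, and unique factorization in a polynomial ring. Taking a trace to a rational function field is the classical device for proving residue theorems [S, Ch. II]. No result of [P1] is used.

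## 2. Residues on a curve

Let $L/F$ be a function field in one variable, of characteristic $0$. A place $P$ of $L/F$ has valuation $v_P$, valuation ring $\mathcal O_P$, residue field $\kappa(P)$ and a uniformizer $\pi$.

Fix a basis $(e_\nu)$ of $\Omega_F^{q-1}$. Modulo $L\cdot\Omega_F^q$, each $\alpha\in\Omega_L^q$ is uniquely a sum $\sum\gamma_\nu\wedge e_\nu$ with *coefficients* $\gamma_\nu\in\Omega^1_{L/F}$. Define
$$
\operatorname{res}_P\alpha=\sum_\nu\operatorname{res}_P(\gamma_\nu)\,e_\nu\in\Omega_F^{q-1},
$$
where the classical residue on the right includes the trace from $\kappa(P)$ to $F$. Up to an overall sign convention, this is the residue used in [P1].

For a finite extension $L'/L$ we have $\Omega^q_{L'}=L'\otimes_L\Omega^q_L$, so the field trace extends to forms. The classical residue theorem and trace formula [T, §3], applied to each coefficient, give:

**(R1)** $\sum_P\operatorname{res}_P\alpha=0$.

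**(R2)** $\operatorname{res}_Q\operatorname{Tr}_{L'/L}\alpha=\sum_{P\mid Q}\operatorname{res}_P\alpha$ for $\alpha\in\Omega^q_{L'}$ and each place $Q$ of $L/F$.

A form is *regular* at $P$ if it lies in $\Omega^*_{\mathcal O_P}$. Since $\Omega^1_{\mathcal O_P}=\mathcal O_P\,d\pi\oplus(\mathcal O_P\otimes_F\Omega^1_F)$, the definition gives:

**(R3)** If $\gamma$ is regular at $P$, then $\operatorname{res}_P\gamma=0$ and $\operatorname{res}_P(d\log f\wedge\gamma)=v_P(f)\operatorname{Tr}_{\kappa(P)/F}\gamma(P)$.

We also need one consequence of (R2).

**(R4)** If $\alpha$ is regular at every $P\mid Q$, then no coefficient of $\operatorname{Tr}\alpha$ has a pole at $Q$.

Indeed, each coefficient $\gamma$ then satisfies $\operatorname{res}_Q(h\gamma)=0$ for all $h\in\mathcal O_Q$. If $\gamma$ had a pole, some $h\gamma$ would equal $d\pi/\pi$, whose residue is nonzero.

Finally, write $v_P(\alpha)\ge s$ if $\alpha$ is a sum of terms $f\,d\log h_1\wedge\dots\wedge d\log h_q$ with $v_P(f)\ge s$. A product of $d\log$'s has at most a simple pole. Hence **if $v_P(\alpha)\ge s>0$, then $\alpha$ is regular at $P$**.

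## 3. Proof of Theorem A(1) and A(2)

Let $v$ be the valuation of any place. Then
$$
v(\theta_j)\ge0,\qquad\text{and}\qquad v(\theta_j)\ge v(y_l)\quad\text{for } l\ne j. \tag{1}
$$
The second inequality needs proof only when $v(y_l)>0$. In that case $t_l$ is a unit, and $\theta_j$ contains the factor $d\log t_l=-(y_l/t_l)\,d\log y_l$. In particular,
$$
\text{if two indices are good for $v$, then } v(\theta_j)\ge m\,v(x)\text{ for every } j. \tag{2}
$$

**Proof of A(1).** Suppose that two indices are good at $p$. For each good $l$, (2) gives $v_p(x^{-w}y_l\theta_l)\ge(2m-w)v_p(x)>0$. So the local term is $0$ for every choice of $l$. On a degenerate curve $x$ is a nonzero constant, so $R_w$ vanishes. ∎

The next lemma removes the choice of index from the formula.

**Lemma.** *Let $C\subset\Diamond_n$ be an admissible curve, and let $g=c_0+\sum_{j=1}^n c_j/y_j\in k(C)$ with all $c_j\in k$. If $v_p(g)\le-m\,v_p(x)$ at every zero $p$ of $x$, then*
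$$
R_w(C)=\sum_p\operatorname{res}_p\frac{\sum_{j=1}^n c_j\theta_j}{x^w g}.
$$

*Proof.* Let $l$ be good at $p$. We have
$$
\sum_j c_j\theta_j-g\,y_l\theta_l=\sum_{j\ne l}c_j\Bigl(\theta_j-\frac{y_l}{y_j}\,\theta_l\Bigr)-c_0\,y_l\theta_l .
$$
By (1), every term on the right has $v_p\ge v_p(y_l)\ge m\,v_p(x)$. After division by $x^wg$, it has $v_p\ge(2m-w)v_p(x)>0$, and so has no residue. ∎

**Proof of A(2).** If $x$ is algebraic over $k$ on $W$, then $x$ has no zeros on the faces and there is nothing to prove. Otherwise $K=k(W)$ is a function field in one variable over $F=k(x)$.

Consider the finitely many places $P$ of $K/F$ at which some $t_i$ has a zero or a pole. Let $\mathcal I$ be the set of those at which some $t_j(P)=1$, and let $\mathcal F$ be the set of the others.

A place $P\in\mathcal F$ is centred on a component $C_P$ of a face of $W$. By proper intersection, exactly one index $i=i(P)$ has $v_P(t_i)\ne0$. Orders of vanishing can be computed on the normalization [F, Ex. 1.2.3]. So, up to curves on which $x$ is constant,
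$$
\partial W=\sum_{P\in\mathcal F}\mu_P\,C_P,\qquad \mu_P=(-1)^{i}\,v_P(t_i)\,[\kappa(P):k(C_P)]. \tag{3}
$$

**Step 1: the form.** Choose $c\in k^{n+1}$ so that $g=\sum_{j=1}^{n+1}c_j/y_j$ has the following properties.

- (a) Each $c_j$ is nonzero, and $g$ is transcendental over $F$.
- (b) $v_P(g)<0$ for each $P\in\mathcal I$.
- (c) $v_p(g(P))\le-m\,v_p(x)$ for each $P\in\mathcal F$ and each zero $p$ of $x$ in $k(C_P)$.

These are finitely many requirements. Each fails on a linear subspace of $k^{n+1}$, and each holds for a suitable standard basis vector. For (c), take the basis vector of a good index at $p$. Since $k$ is infinite, such a $c$ exists. Put
$$
\alpha=\frac{\sum_j c_j\theta_j}{x^w g}\in\Omega_K^n .
$$
By (b), $\alpha$ is regular at the places in $\mathcal I$. So its poles on $K/F$ lie in $\mathcal F$ or among the zeros of $g$. These two sets are disjoint by (c).

**Step 2: the residues at $\mathcal F$ give $R_w(\partial W)$.** Let $P\in\mathcal F$ and $i=i(P)$. At $P$, the function $g$ is a unit and $\theta_i$ is regular. For $j\ne i$ we have
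$$
\theta_j=(-1)^i\,d\log t_i\wedge\theta_j',
$$
where $\theta'_j$ is the form $\theta$ attached to $t_j$ in the tuple with $t_i$ deleted. By (R3),
$$
\operatorname{res}_P\alpha=\mu_P\operatorname{Tr}_{k(C_P)/F}\frac{\sum_{j\ne i}c_j\theta'_j}{x^w\,g(P)} .
$$
Here $g(P)=c_0+\sum_{j\ne i}c_j/y_j$, where $c_0=c_i$ if $t_i(P)=0$ and $c_0=0$ if $t_i(P)=\infty$. Thus (R2), (c) and the Lemma give
$$
\operatorname{res}_{x=0}\operatorname{res}_P\alpha=\mu_P\,R_w(C_P).
$$
By (3) and (R1),
$$
R_w(\partial W)=-\operatorname{res}_{x=0}\sum_{g(P)=0}\operatorname{res}_P\alpha . \tag{4}
$$

To show that the right side vanishes, put
$$
u=x^{2m-1}g^2 .
$$
By (a), $K$ is a finite extension of the rational function field $k(x,u)$.

**Step 3: $\alpha$ is regular at every place $v$ of $K/k(u)$ with $v(x)>0$.** Let $W'$ be the normalization of the closure of the graph of $u$ in $\widehat W\times\mathbb P^1$. It is proper over $\mathbb A^1$, so $v$ has a centre on it. This centre lies in $\{x=0\}$ and dominates the $u$-line, so it is a prime divisor. By (M\*), $v$ has a good index $l$.

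Since $v(u)=0$, we have
$$
v(g)=-(m-\tfrac12)\,v(x)>-m\,v(x)\ge v(c_l/y_l).
$$
Hence some other term of $g$ has valuation at most $v(c_l/y_l)$, and its index is also good. By (2), and because $w\le 2m-1$,
$$
v(\alpha)\ge\bigl(m+(m-\tfrac12)-w\bigr)\,v(x)>0 .
$$

**Step 4: trace to the plane.** Fix a basis $(e_\nu)$ of $\Omega_k^{n-2}$ and write
$$
\operatorname{Tr}_{K/k(x,u)}\alpha=\sum_\nu f_\nu\,du\wedge dx\wedge e_\nu+(\text{terms not containing both $du$ and $dx$}).
$$
On $K/F$, the functions $g$ and $u$ have the same zeros. So (R2) turns (4) into
$$
R_w(\partial W)=-\sum_\nu\operatorname{res}_{x=0}\bigl(\operatorname{res}_{u=0}(f_\nu\,du)\,dx\bigr)\,e_\nu . \tag{5}
$$

Let $h\in k[x,u]$ be an irreducible factor of the denominator of $f_\nu$, written in lowest terms, with $h(0,0)=0$. We claim that $h=u$ up to a scalar.

Step 3 and (R4), over the base field $k(u)$, exclude $h=x$. So $h\notin k[x]$, and $h$ defines a place of $F(u)/F$. By (R4) over $F$, some place $P$ of $K$ above it is a pole of $\alpha$. If $h$ is not a multiple of $u$, then $g(P)\ne0$, so $P\in\mathcal F$. The curve $h=0$ passes through the origin, so $x$ and $u(P)$ have a common zero in $\kappa(P)$. But (c) says that $u(P)$ has a pole at every zero of $x$. This proves the claim.

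Thus the denominator of $f_\nu$ is a power of $u$ times a polynomial that does not vanish at the origin. Every coefficient of the Laurent expansion of $f_\nu$ in $u$ is therefore regular at $x=0$. So each term of (5) is zero. ∎

## 4. Proof of Theorem A(3) and Theorem B

One family of surfaces gives both surjectivity and the main counterexample. Fix $w$ with $m<w<2m$, an element $\lambda\in k^\times$, and $z=(z_1,\dots,z_{n-2})$ with $z_j\in k\setminus\{0,1\}$. Put $\eta=d\log z_1\wedge\dots\wedge d\log z_{n-2}$, with $\eta=1$ if $n=2$. These forms span $\Omega_k^{n-2}$ over $k$. Let
$$
S=\bigl\{(ab/\lambda,\ 1-a^m,\ 1-b^w,\ a-2,\ z)\ :\ a,b\in\mathbb G_m,\ a\ne3\bigr\}\subset\Diamond_{n+1}.
$$
The parametrization is an isomorphism onto $S$, since $a=t_3+2$ and $b=\lambda x/a$.

**$S$ is admissible.** Let $X\subset\mathbb A^1\times\mathbb P^1\times\mathbb P^1$ be the smooth surface $\lambda x\,a_0b_0=a_1b_1$, where $a=a_1/a_0$ and $b=b_1/b_0$. The parametrization extends to a finite birational map $X\to\widehat S$, so $X$ is the normalization of $\widehat S$.

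On $X$, the equation $a=\infty$ forces $b=0$, and $b=\infty$ forces $a=0$. Hence every point of $X$ outside the parameter domain has some $t_j=1$. So $S$ is closed in $\Diamond_{n+1}$.

The divisor of $x$ on $X$ consists of the closures of the two axes of the $(a,b)$-plane, each with multiplicity one. The index $1$ is good along $a=0$, and the index $2$ is good along $b=0$. So (M) holds.

The only nonempty codimension-one faces are $a^m=1$, $b^w=1$ and $a=2$, and all are reduced. The first and third are disjoint, and each meets the second in finitely many points. So all intersections with faces are proper. Over $\bar k$ the components of these faces are
$$
\begin{aligned}
A_\zeta&=\{(\zeta b/\lambda,\ 1-b^w,\ \zeta-2,\ z)\}, &&\zeta^m=1,\\
B_\xi&=\{(\xi a/\lambda,\ 1-a^m,\ a-2,\ z)\}, &&\xi^w=1,\\
D&=\{(2b/\lambda,\ 1-2^m,\ 1-b^w,\ z)\}.
\end{aligned}
$$
On each of them $x$ has a single zero, and that zero has a good index. Thus $S$ is admissible, and
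$$
\partial S=-\sum_\zeta A_\zeta+\sum_\xi B_\xi-D .
$$

**The regulator of $\partial S$.** Let $m<w'<2m$. We may compute over $\bar k$, since a trace is a sum over conjugates. On $A_\zeta$ and on $D$, all $t_j$ except the good one are constant, so $R_{w'}$ vanishes. On $B_\xi$ the good index is $1$, so the two sign conventions agree, and
$$
R_{w'}(B_\xi)=(\lambda/\xi)^{w'}\operatorname{res}_{a=0}\Bigl(a^{m-w'}\frac{da}{a-2}\Bigr)\,\eta=-2^{m-w'}(\lambda/\xi)^{w'}\eta .
$$
Now sum over $\xi$. Since $w$ divides $w'$ only when $w'=w$,
$$
R_{w'}(\partial S)=\begin{cases}-w\,2^{m-w}\,\lambda^w\,\eta,& w'=w,\\ 0,& w'\ne w.\end{cases} \tag{6}
$$

**Proof of A(3).** The cycles $\partial S$ are closed. The $w$-th powers generate $k$ as an additive group, because the $(w-1)$-st finite difference of $\lambda^w$ is $w!\,\lambda$ plus a constant. So (6) gives surjectivity. ∎

**Proof of B(1).** Take $w=m+1$, $\lambda=1$ and $\eta\ne0$ in (6). ∎

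The surface $S$ violates (M\*). On the exceptional curve of the blow-up of $a=b=0$ we have $v(x)=2$, while $v(y_j)<2m$ for every $j$. This point is also where the argument of [P1] fails. The passage from (3.4) to (3.5) there omits the residues at points where two components of $\{x=0\}$ cross away from the faces.

**Proof of B(2).** Take $\eta\neq0$, and let $T$ be the closure in $\Diamond_{n+1}$ of
$$
\bigl\{\bigl(x,\ a,\ 1-x^m,\ 1+\tfrac{x}{a-2},\ z\bigr)\bigr\}.
$$
The index $2$ is good for every valuation, so (M\*) holds. Its faces are the fibres $x^m=1$ and the three curves
$$
C_1=\{(x,\,1-x^m,\,1-\tfrac x2,\,z)\},\quad C_2=\{(x,\,2-x,\,1-x^m,\,z)\},\quad C_3=\{(x,\,2,\,1-x^m,\,z)\}.
$$
All of these are admissible, and so is $T$. Up to curves with constant $x$, we have $\partial T=-C_1-C_2+C_3$. The values of $R_{m+1}$ on $C_1,C_2,C_3$ are $-\eta/2$, $\eta/2$ and $0$. For odd $n$, the printed convention reverses the sign of the second value only. It therefore gives $\eta\neq0$ on $\partial T$. ∎

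**Corollary.** *For $\operatorname{Spec}k$, the inclusion of the strong sup cycle complex into the complex defined by* (M) *is not a quasi-isomorphism. Thus Conjecture 2.9 of* [KP] *fails in characteristic $0$.*

*Proof.* Take $n=2$. The closed cycle $\partial S$ satisfies the strong sup condition, and it is a boundary in the complex defined by (M). By (6) and Theorem A(2), it is not a boundary in the strong sup complex. ∎

## References

[F] W. Fulton, *Intersection Theory*, 2nd ed., Springer, 1998.

[KL] A. Krishna and M. Levine, *Additive higher Chow groups of schemes*, J. reine angew. Math. 619 (2008); arXiv:math/0702138.

[KP] A. Krishna and J. Park, *Moving lemma for additive Chow groups and applications*, arXiv:0909.3155, whose numbering we use. See also Algebra & Number Theory 6 (2012), 293–326.

[P1] J. Park, *Regulators on additive higher Chow groups*, Amer. J. Math. 131 (2009); arXiv:math/0605702. We use the numbering of the March 2008 revision.

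[P2] J. Park, *Algebraic cycles and additive dilogarithm*, Int. Math. Res. Not. (2007); arXiv:math/0607220.

[PU] J. Park and S. Ünver, *Motivic cohomology of fat points in Milnor range*, arXiv:1803.01463.

[S] J.-P. Serre, *Algebraic Groups and Class Fields*, Springer, 1988.

[T] J. Tate, *Residues of differentials on curves*, Ann. Sci. École Norm. Sup. (4) 1 (1968), 149–159.

[U1] S. Ünver, *Infinitesimal Chow dilogarithm*, arXiv:1712.07341.

[U2] S. Ünver, *Infinitesimal dilogarithm on curves over truncated polynomial rings*, arXiv:2002.00602.
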